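\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newcommand\bib[1]{\bibitem[#1]{#1}}

\newcommand\C{{\mathbb C}}
\newcommand\Cc{{\mathscr C}}
\newcommand\Oo{{\mathscr O}}
\newcommand\Pp{{\mathscr P}}
\renewcommand\d{\delta}
\newcommand\e{\varepsilon}
\renewcommand\l{\lambda}
\newcommand\oo{\omega}
\newcommand\op[1]{\mathop{\rm #1}\nolimits}
\newcommand\ot{\otimes}
\newcommand\p{\partial}
\newcommand\vp{\varphi}
\newcommand\we{\wedge}

\begin{document}

\title[SDiff(2) and integrable wave equations]{SDiff(2) and integrable wave equations\\ of arbitrary order in 4D}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify, up to formal Miura transformations, all integrable scalar equations with constant coefficients in four dimensions whose linear part begins with the wave operator. The order is arbitrary and can be infinite. Integrability means absence of resonant scattering or, equivalently, existence of one non-trivial nonlocal symmetry. We show that it forces a family of Lie algebras of functions on the plane, and that this family determines the equation. For each orientation the non-linearizable equations form two families, of dimensions 12 and 9, which meet in the heavenly equations. In particular, the integrable dispersive deformations of the Pleba\'{n}ski equation are parametrized by binary quartics, and no non-trivial one has finite order.
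\end{abstract}

\maketitle

\section*{Introduction}

Consider a nonlinear perturbation of the wave equation in four dimensions, with constant coefficients and any number of derivatives. The best known integrable equation of this kind is the second heavenly equation of Pleba\'{n}ski \cite{P}
\begin{equation}\label{PbII}
u_{ty}-u_{xz}+u_{xx}u_{yy}-u_{xy}^2=0.
\end{equation}
Kruglikov and Morozov \cite{KM1} reconstructed it from the group $\op{SDiff}(2)$ of area preserving maps, using the cohomology of the Poisson algebra $\Pp$ of the plane. In this paper we assume only integrability. We derive the Lie algebra from it, and we find all equations that can take the place of (\ref{PbII}).

The classification results for scalar equations in 4D known to us concern the second order. Doubrov and Ferapontov \cite{DF} found five nonlinear integrable symplectic Monge-Amp\`ere equations, called heavenly. By \cite{FKN} there are no other non-linearizable integrable equations $F(u_{ij})=0$, and \cite{KM2,BFKN} contain partial classifications with variable coefficients. In higher order there are examples, notably Strachan's deformation of (\ref{PbII}) by the Moyal bracket \cite{St,T}. In dimensions 2 and 3 such dispersive deformations have been studied systematically \cite{DZ,FM}.

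We use the integrability condition of Zakharov and Schulman \cite{ZS}: three or more waves in resonance must not generate a new one. We prove that it holds if and only if the equation has a non-trivial nonlocal symmetry. Two null covectors $\l\ot a$, $\l\ot b$ ($\l,a,b\in\C^2$) are always in resonance, and the value $V$ of the quadratic part of the equation on such pairs turns out to determine an integrable equation completely.

Our main result, Theorem \ref{main}, says that up to equivalence and orientation the possible values are exactly
$$
V=[a,b]\,\bigl(\ell(\l;a-b)+q(\l)[a,b]\bigr),\qquad
V=q(\l)\,[a,b]\,\frac{\sinh\bigl(\sqrt{r(\l)}\,[a,b]\bigr)}{\sqrt{r(\l)}}.
$$
Here $[a,b]$ is the area form, $\ell$ is cubic in $\l$ and linear in the second argument, and $q,r$ are binary quartics. The heavenly equations correspond to $\ell=r=0$. Each of them thus has a five-parameter family of integrable dispersive deformations and no others. For (\ref{PbII}) Strachan's equations form one line in this family, and the remaining ones appear to be new.

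Several ideas come from the theory of scattering amplitudes. These are multi-wave solutions \cite{RS}, the four-particle test \cite{BC}, and the appearance of $\op{SDiff}(2)$ in the vertex of (\ref{PbII}) \cite{MO}. For Lorentz invariant chiral theories the relations between a Jacobi identity, self-duality and vanishing of amplitudes were found in \cite{Po,RSYV,Mo}. Here we assume neither Lorentz invariance, nor chirality, nor a Lagrangian.

All our results are formal: equations and transformations are power series in $u$ and its derivatives, and convergence is not discussed. The general equation of the list is constructed recursively. Closed forms for the heavenly equations are given at the end of the paper, where we also show that nothing non-trivial exists in higher dimensions.

\section{Waves, resonances and integrability}\label{S1}

We work over $\C$, and use \cite{Ma} as the reference for commutative algebra. For $a,b\in\C^2$ let $[a,b]=a_xb_y-a_yb_x$. We write a covector $p$ on $\C^4(t,x,y,z)$ as the matrix with rows $p'=(p_x,p_y)$, $p''=(p_t,p_z)$. The wave operator $\p_t\p_y-\p_x\p_z$ has the symbol $P(p)=[p'',p']$. The null cone $\Cc=\{P=0\}$ consists of the matrices $\l\ot a=(\l_0a,\l_1a)$, and
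\begin{equation}\label{null}
P(\l\ot a+\mu\ot b)=(\l_1\mu_0-\l_0\mu_1)\,[a,b].
\end{equation}

We identify a formal power series $F(p_1,\dots,p_k)$ with the $k$-linear differential operator, possibly of infinite order, in which $p_i$ differentiates the $i$-th argument. Our equations are
\begin{equation}\label{E}
E(u)=L(u)-\sum_{k\ge2}\frac1{k!}\,N_k(u,\dots,u)=0,\qquad L=P+O(p^3),
\end{equation}
where $N_k$ are arbitrary symmetric series. Equations $E$ and $\tilde E$ are {\it equivalent\/} if $\tilde E(u)=B_u\bigl(E(M(u))\bigr)$, where
$$
M(u)=g(u)+M_2(u,u)+\dots,\qquad B_u(v)=\tilde g(v)+B_1(u;v)+\dots
$$
are composed of operators of the same kind, and the symbols $g,\tilde g$ satisfy $g(0)\tilde g(0)=1$. Thus we allow a Miura substitution and an invertible recombination of the equation with its differential consequences. These transformations form a group.

A {\it wave vector\/} is $p\in\e\,\C[[\e]]^4$ with $L(p)=0$; the parameter $\e$ allows us to evaluate formal series. Its {\it leading term\/} $\bar p=(p/\e)|_{\e=0}$ lies in $\Cc$. Given wave vectors $p_1,\dots,p_k$ and $I\subset[k]=\{1,\dots,k\}$, put $p_I=\sum_{i\in I}p_i$ and $s_I=L(p_I)$. The tuple is {\it resonant\/} if $s_{[k]}=0$, and {\it admissible\/} if $P(\bar p_I)\ne0$ for $2\le|I|<k$.

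Let $w_i$ be commuting variables with $w_i^2=0$ and $dw_i=w_i\,p_i$, that is, plane waves of infinitesimal amplitude. We look for a {\it $k$-wave solution\/} $u=\sum_{I\neq\emptyset}\vp_I\prod_{i\in I}w_i$ with $\vp_I\in\C((\e))$ and $\vp_{\{i\}}=1$. Equation (\ref{E}) becomes
\begin{equation}\label{rec}
s_I\vp_I=A_I,\qquad A_I=\sum N_m(p_{I_1},\dots,p_{I_m})\,\vp_{I_1}\cdots\vp_{I_m},
\end{equation}
with summation over the unordered partitions of $I$ into $m\ge2$ parts. For an admissible tuple this recursion defines the {\it amplitude\/} $A_k=A_{[k]}$. For instance,
\begin{equation}\label{A3}
A_3=N_3+T,\qquad T=\sum_{\rm cyclic}\frac{N_2(p_1,p_2)\,N_2(p_1+p_2,p_3)}{s_{12}}.
\end{equation}
In general $A_k$ is a sum over rooted trees with $k$ leaves. Cutting an edge we get the {\it factorization rule\/}: the terms of $A_k$ containing $1/s_I$ add up to $A_IA_{[k]/I}/s_I$, where $[k]/I$ means that the vectors $p_i$, $i\in I$, are replaced by the single vector $p_I$.

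We call equation (\ref{E}) {\it integrable\/} if $A_k=0$ for all admissible resonant tuples with $k\ge3$. This says that a $k$-wave solution exists for every such tuple. Equivalences map $k$-wave solutions to $k$-wave solutions, up to rescaling of $w_i$, and so preserve integrability.

Let $J_k$ be the ideal of formal series generated by $L(p_1),\dots,L(p_k)$ and $L(p_{[k]})$, and let $X_k\subset\Cc^k$ be given by $P(p_{[k]})=0$. The cone $\Cc^k$ is a normal irreducible complete intersection.

\begin{prop}\label{Xk}
1) $X_k$ is a reduced complete intersection of dimension $3k-1$. For $k\ge3$ it is normal and irreducible, while $X_2$ has two components
$X^+=\{(\l\ot a,\l\ot b)\}$ and $X^-=\{(\l\ot e,\mu\ot e)\}$.

2) If a series vanishes on all resonant $k$-tuples with leading terms in a dense open subset of $X_k$, then it belongs to $J_k$. The same holds for all tuples of wave vectors, with $\Cc^k$ and the ideal $(L(p_1),\dots,L(p_k))$.
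\end{prop}

\begin{proof}
Since $P(p_{[k]})\not\equiv0$ on $\Cc^k$, we have a complete intersection of the stated dimension. Put $p_{k+1}=-p_{[k]}$. A linear relation $\sum\alpha_i\,dP(p_i)=0$ on the space $\sum dp_i=0$ means that all $k+1$ vectors $\alpha_ip_i$ are equal. So at a singular point either some $p_i$ vanishes or all $p_i$ are collinear. The first locus has codimension at least 2. The second has dimension $k+2$, hence codimension $2k-3$. By Serre's criteria $X_k$ is reduced, and normal for $k\ge3$. A normal cone is irreducible. The components of $X_2$ are read off (\ref{null}).

By the formal implicit function theorem every smooth point of $X_k$ is the leading term of a resonant tuple. Hence the lowest homogeneous part of our series vanishes on $X_k$, and so is a combination of $P(p_i)$ and $P(p_{[k]})$. Subtract the same combination of $L(p_i)$ and $L(p_{[k]})$, and iterate. The argument for $\Cc^k$ is identical.
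\end{proof}

Admissibility is a non-empty open condition on $X_k$ for $k\geq3$. Indeed, $P(p_I)\ne0$ at a point with only three non-zero vectors, two non-orthogonal ones in $I$ and a suitable one outside.

We call the class of $N_2$ modulo $J_2$ the {\it vertex\/} of the equation. Under an equivalence
\begin{equation}\label{gauge}
\tilde L=g\tilde gL,\qquad \tilde N_2\equiv g(p_1)\,g(p_2)\,\tilde g(p_1+p_2)\,N_2\mod J_2.
\end{equation}

\begin{theorem}\label{uniq}
Integrable equations with the same linear part and the same vertex are equivalent. In particular, an integrable equation is equivalent to a linear one iff its vertex vanishes.
\end{theorem}

\begin{proof}
Suppose that $N_j=\tilde N_j$ for $j<k$. Then $N_k-\tilde N_k\in J_k$. For $k=2$ this is the assumption, and for $k\ge3$ it follows from $N_k-\tilde N_k=A_k-\tilde A_k$ and Proposition \ref{Xk}. Averaging over permutations we get
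$$
N_k-\tilde N_k=L(p_{[k]})\,M_k+\sum_iL(p_i)\,B(p_1,\dots,\widehat{p_i},\dots,p_k;p_i),
$$
where $M_k$ is symmetric and $B$ is symmetric in the first $k-1$ arguments. The equivalence $M(u)=u+\frac1{k!}M_k(u,\dots,u)$, $B_u(v)=v+\frac1{(k-1)!}B(u,\dots,u;v)$ replaces $N_k$ by $\tilde N_k$ and does not change the terms of lower degree in $u$. The composition of these equivalences for $k=2,3,\dots$ stabilizes in every degree.
\end{proof}

\section{Obstruction I: Dispersion and chirality}\label{S2}

If $L=P$, the vertex is the pair of restrictions $V^\pm=N_2|_{X^\pm}$. The reflection $t\leftrightarrow y$ transposes the matrix $p$ and interchanges $X^+$ with $X^-$. We show now that a non-linearizable integrable equation cannot have true linear dispersion, such as the fourth derivative in the KP equation, and that it singles out an orientation.

\begin{theorem}\label{chiral}
If an integrable equation has non-zero vertex, then $L$ is divisible by $P$. After division of the equation by the invertible series $L/P$, exactly one of $V^+$, $V^-$ vanishes.
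\end{theorem}

\begin{proof}
As in Proposition \ref{Xk}, any series outside $J_2$ is congruent to one whose lowest part does not vanish identically on $X_2$. Let $N^0$ be such a lowest part for $N_2$. After a reflection we can assume $N^0\not\equiv0$ on $X^+$.

{\it Step 1.} Let $(Q,p_3)$ be a resonant pair with a generic leading term $(\l\ot e,\mu\ot e)\in X^-$. Choose $a+b=e$ so that $[a,b]\ne0$ and $N^0(\l\ot a,\l\ot b)\ne0$. The differentials of $P$ at $\l\ot a$ and $\l\ot b$ are independent, so these covectors are the leading terms of wave vectors $p_1,p_2$ with $p_1+p_2=Q$. The triple $(p_1,p_2,p_3)$ is resonant, $s_{12}=0$, and $s_{13}s_{23}\ne0$ by (\ref{null}). The series $s_{12}s_{13}s_{23}A_3$ lies in $J_3$ by Proposition \ref{Xk}. Evaluating it on our triple we get $N_2(p_1,p_2)N_2(Q,p_3)=0$, whence
\begin{equation}\label{van}
N_2(Q,p_3)=0.
\end{equation}
This proves the second claim, once the first is known.

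{\it Step 2.} Let $R=\C[[p_1,p_2]]/J_2$. Its tangent cone is contained in $X_2$, so $\dim R\le5$. By (\ref{van}) the lowest parts of all elements of $J_2+(N_2)$ vanish on $X^-$, so $\dim R/(N_2)\ge5$. Since $N_2\ne0$ in $R$, the ring $R$ is not a domain.

{\it Step 3.} Suppose that $P$ does not divide $L$. We show that then $R$ is a domain. Multiplying $L$ by an invertible series we achieve $L=P+H+\dots$, where $H$ is homogeneous of degree $m\ge3$ and not divisible by $P$. Fix $v\in\Cc$ with $v_x\ne0$, $H(v)\ne0$. Let $\hat R$ be the quotient of $\C[[\e,p_1-v,p_2-v]]$ by the three series
$$
\e^{-2}L(\e p_1),\qquad \e^{-2}L(\e p_2),\qquad \e^{-2}L(\e p_1+\e p_2).
$$
Write $p_1'=a$, $p_{1t}=\nu_1a_x$ and $p_2'=b$, $p_{2t}=\nu_2b_x$. The first relation gives $p_{1z}=\nu_1a_y+\e^{m-2}H(a,\nu_1a)/a_x+O(\e^{m-1})$, and the second similarly eliminates $p_{2z}$. The third series becomes
$$
(\nu_1-\nu_2)\,[a,b]+\e^{m-2}\,U,
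$$
where $U$ has the constant term $(2^m-4)H(v)\ne0$. The functions $\xi=(\nu_1-\nu_2)/U$, $\eta=[a,b]$ and $\e$ are part of a formal coordinate system, and $\xi\eta+\e^{m-2}$ is irreducible. Thus $\hat R$ is a domain, in which $\e\neq0$.

The substitution $p_i\mapsto\e p_i$ defines a homomorphism $R\to\hat R$. Represent a non-zero element of $R$ by a series whose lowest part $F^0$, of degree $j$, does not vanish on $X_2$. Its image is $\e^j(F^0+O(\e))$. The ring $\hat R/(\e)$ is the completed local ring of $X_2$ at $(v,v)$, and both components pass through this point, so $F^0\ne0$ in $\hat R/(\e)$. Hence $R$ embeds in $\hat R$, which contradicts Step 2.
\end{proof}

\section{Obstruction II: The Jacobi identity}\label{S3}

In this and the next section $L=P$ and $V^-=0$. The amplitudes are then formal sums of homogeneous rational functions, and statements about their zeros and poles refer to every homogeneous component. Integrability means that $A_k=0$ on $X_k$ for $k\ge3$. Let us first describe the possible poles.

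\begin{prop}\label{poles}
Let $k\ge3$ and $2\le|I|,|J|<k$.

1) The function $s_I$ vanishes to the first order along every component of its zero set in $X_k$.

2) If $k\ge4$ and $I\ne J$, then the zero sets of $s_I$ and $s_J$ in $X_k$ have no common component.
\end{prop}

\begin{proof}
Put $n=k+1$ and view $X_k$ as the set of $n$ null vectors with zero sum, so that $\dim X_k=3n-4$. The sets $I$ correspond bijectively to the splittings of these vectors into two groups, each of size at least 2. Subsets of dimension $\le3n-6$ can be neglected.

The set of $m\ge2$ null vectors with a given sum $Q$ has dimension at most $3m-4$ if $Q\ne0$, because the first $m-1$ vectors satisfy a non-trivial equation. For $Q=0$ the dimension is at most $3m-3$. Consider a group of $m$ vectors, $2\le m\le n-2$. The locus in $X_k$ where their sum vanishes has dimension at most $(3m-3)+(3(n-m)-3)=3n-6$. The locus where they are collinear with non-zero sum has dimension at most $3(n-m+1)-4+(m-1)\le3n-6$. So both loci are negligible.

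1) Let $ds_I=0$ at a smooth point of $X_k$ with $p_I\ne0$. Then there are numbers $\alpha_i$ and a vector $v$ with $p_I+\alpha_ip_i=v$ for $i\in I$ and $\alpha_jp_j=v$ for $j\notin I$. If $v=0$ the first group is collinear, and if $v\ne0$ the second one is.

2) Two different splittings cut the vectors into $\beta=3$ or $4$ non-empty blocks. Let $Q_1,\dots,Q_\beta$ be the sums over the blocks, and let $\sigma$ blocks consist of one vector. On the set $s_I=s_J=0$ the vectors $Q_i$, whose sum is zero, satisfy $\sigma+2$ quadratic equations. We claim that these define a set of codimension $\sigma+2$.

For $\beta=3$ they are among the three equations of $X_2$. For $\beta=4$ we can assume, since $n\ge5$, that the fourth block has at least two vectors. After renumbering the other blocks, our equations are among
$$
P(Q_1)=P(Q_2)=P(Q_3)=P(Q_1+Q_2)=P(Q_1+Q_3)=0.
$$
These five equations define a set of dimension 7 in $\C^{12}$: the count is $3+2+2$ for $Q_1\ne0$ and $3+3$ for $Q_1=0$. In both cases we have a part of a homogeneous regular sequence, and the claim follows. Outside the negligible loci the set $s_I=s_J=0$ therefore has dimension at most
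$$
\bigl(4(\beta-1)-\sigma-2\bigr)+\bigl(3(n-\sigma)-4(\beta-\sigma)\bigr)=3n-6,
$$
and so is negligible too.
\end{proof}

Part 2) fails for $k=3$, and this is the source of the Lie algebra. If $[a,b]=0$, the pair $(\l\ot a,\l\ot b)$ lies in $X^-$. Hence
$$
V^+=[a,b]\,c(\l;a,b),\qquad c=c_1+c_2+\dots,
$$
where $c$ is skew-symmetric in $a,b$, and $c_j$ is a homogeneous polynomial of degree $j$ in $(a,b)$ and of degree $j+2$ in $\l$. We often omit $\l$.

\begin{prop}\label{jac}
The function $T$ from (\ref{A3}) is regular on $X_3$ iff
\begin{equation}\label{J}
\sum_{\rm cyclic}c(a_1,a_2)\,c(a_1+a_2,a_3)=0.
\end{equation}
In particular, (\ref{J}) holds for an integrable equation.
\end{prop}

\begin{proof}
As $X_3$ is normal and $T$ is symmetric, it suffices to examine the components of the divisor $s_{12}=0$. At a generic point of such a component $p_1+p_2\ne0$, and each of the pairs $(p_1,p_2)$, $(p_1+p_2,p_3)$ lies in $X^+$ or $X^-$. This gives four components, along which the poles are at most simple by Proposition \ref{poles}.

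On the two components of mixed type $s_{13}s_{23}\not\equiv0$, and the numerator over $s_{12}$ vanishes since $V^-=0$. On the component $\{p_i=\mu_i\ot e\}$ all three numerators vanish.

There remains the component $\{p_i=\l\ot a_i\}$. Take a generic point of it, with $\l=(1,\nu)$. Put $a=a_1+a_2+a_3$, and choose numbers $z_i$ with $z_1-z_2=[a,a_3]$ and cyclically. On the curve $p_i=(1,\nu+\tau z_i)\ot a_i$ we have
$$
s_{12}=\tau\,[a_1,a_2]\,[a_1+a_2,a_3]
$$
and cyclically. The identity $\sum_{\rm cyclic}[a_1,a_2]\,a_3=0$ gives $s_{12}+s_{23}+s_{31}=0$. So the curve lies in $X_3$, and it is transversal to the divisor. The limit of $\tau T$ as $\tau\to0$ is the left-hand side of (\ref{J}).
\end{proof}

Equation (\ref{J}) is the Jacobi identity for the operation with symbol $c$ on functions of two variables. We call a skew-symmetric series $c(a,b)$ satisfying it a {\it bracket}, and a bracket depending on $\l$ with the above degrees a {\it bracket family}. The bracket $[a,b]$ is that of the Poisson algebra $\Pp$.

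\section{Extension: From the vertex to the equation}\label{S4}

There are no further obstructions.

\begin{theorem}\label{exist}
For every bracket family $c$ there exists an integrable equation with $L=P$, $V^+=[a,b]\,c$ and $V^-=0$.
\end{theorem}

\begin{proof}
The polynomials
$$
\oo_0=[p_1',p_2'],\qquad \oo_1=\tfrac12\bigl([p_1',p_2'']+[p_1'',p_2']\bigr),\qquad \oo_2=[p_1'',p_2'']
$$
vanish on $X^-$, and $\oo_i=\l_0^{2-i}\l_1^i\,[a,b]$ on $X^+$. A polynomial of the same degree in $\l$ and in $(a,b)$ is a polynomial in $\l\ot a$, $\l\ot b$. So $[a,b]\,c$ is the restriction to $X^+$ of a series from the ideal $(\oo_0,\oo_1,\oo_2)$. We let $N_2$ be its symmetrization.

Suppose that $N_2,\dots,N_{k-1}$ are chosen and $A_j=0$ on $X_j$ for $3\le j<k$. The symmetric function $T_k=A_k-N_k$ depends only on the chosen terms. We claim that it is regular on $X_k$. For $k=3$ this is Proposition \ref{jac}.

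Let $k\ge4$, and take a generic point of a component of $\{s_I=0\}$. By Proposition \ref{poles} the zero of $s_I$ is simple, and no other denominator vanishes there. By the factorization rule the value of $s_IT_k$ at this point is $A_IA_{[k]/I}$. Both factors are amplitudes of admissible resonant tuples, of lengths $|I|$ and $k+1-|I|$. These lengths are less than $k$ and one of them is at least 3, so the product vanishes. Thus $T_k$ has no polar divisors, and it is regular because $X_k$ is normal.

Now extend every homogeneous component of $-T_k$ to a symmetric homogeneous polynomial, and let $N_k$ be their sum.
\end{proof}

\section{$\op{SDiff}(2)$ and its deformations}\label{S5}

It remains to find the bracket families. We begin with a single bracket over a field $\Bbbk\supset\C$. The next two statements are versions, for constant coefficients, of Kirillov's theorem on local Lie algebras \cite{K} and (in the Poisson case) of the uniqueness of the Moyal bracket \cite{V,Fl}. We give direct proofs. Identity (\ref{J}) can be written as
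\begin{equation}\label{der}
c(e,a)\,c(e+a,b)-c(e,b)\,c(e+b,a)=c(a,b)\,c(e,a+b).
\end{equation}

\begin{prop}\label{poly}
The polynomial brackets are $\ell(a-b)+q\,[a,b]$, where $\ell$ is a linear form and $q\in\Bbbk$.
\end{prop}

\begin{proof}
Let $m$ be the degree of $c(e,a)$ in $e$, and let $f_a(e)$ be its top part. Suppose $m\ge2$. The terms of degree $2m-1$ in $e$ in (\ref{der}) give $\p_af_b/f_b=\p_bf_a/f_a$, where $\p_a$ is the derivative in $e$ along $a$. The left side is linear in $a$ and the right side in $b$, so both are bilinear. But for $a=e$ the left side equals $m$, which is not linear in $b$.

Hence $m\le1$, and skew-symmetry gives the stated form. For this form the left side of (\ref{J}) equals $q\,\ell\bigl(\sum_{\rm cyclic}[a_1,a_2]\,a_3\bigr)=0$.
\end{proof}

Put $\d\gamma(a,b)=\gamma(a)+\gamma(b)-\gamma(a+b)$. If $\gamma$ is homogeneous of degree $j$, then
\begin{equation}\label{diag}
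\d\gamma(a,a)=(2-2^j)\,\gamma(a),
\end{equation}
so $\d$ is injective in degrees $j\ge2$. Together with $c$ the series $\exp(\d\gamma)\,c$ is a bracket. A {\it cocycle\/} of $c$ is a skew-symmetric solution $\psi$ of the linearization of (\ref{der}), and the cocycles $c\,\d\gamma$ are the {\it coboundaries}.

\begin{prop}\label{coh}
Let $\psi$ be a homogeneous cocycle of $c$ of degree $j\ge3$.

1) If $c=\ell(a-b)\ne0$, then $\psi$ is a coboundary.

2) If $c=[a,b]$, then $\psi$ is a coboundary plus a multiple of $[a,b]^3$.
\end{prop}

\begin{proof}
We expand the linearization of (\ref{der}) in powers of $e$. In both cases the free term gives $\d\psi(0,\cdot)=0$, so $\psi(0,a)=0$. Write $\psi(e,a)=\beta_e(a)+\rho_e(a)+O(e^3)$, with $\beta$ linear and $\rho$ quadratic in $e$. Denote by $\p^a_e,\p^b_e$ the derivatives in $a$ and $b$ along $e$.

1) The terms linear in $e$ give
\begin{equation}\label{witt}
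\bigl(\ell(a)\,\p^a_e+\ell(b)\,\p_e^b-\ell(e)\bigr)\psi=\ell(a-b)\,\d\beta_e.
\end{equation}
Regard $\beta$ as a 1-form on the $a$-plane. Since $\psi(a,b)=-\beta_b(a)+O(b^2)$, the part of (\ref{witt}) linear in $b$ reads $\ell\,d\beta=d\ell\we\beta$. So $\beta/\ell$ is closed, and by homogeneity it equals $d\gamma$ with $\gamma=\beta_a(a)/((j-1)\,\ell(a))$. A pole of $\gamma$ would give a double pole of $d\gamma$, so $\gamma$ is a polynomial.

The 1-form associated with the cocycle $c\,\d\gamma$ is $\ell\,d\gamma$. Subtracting this coboundary we achieve $\beta=0$. Choose coordinates with $\ell(a)=a_x$. For $e=(1,0)$ equation (\ref{witt}) gives $\psi=a_xF+b_xG$, where $F,G$ depend only on $a_y,b_y$. For $e=(0,1)$ it gives $F_{a_y}=G_{b_y}=F_{b_y}+G_{a_y}=0$. Thus $F,G$ are affine, and $\psi=0$ because $j\ge3$.

2) The terms linear in $e$ give $\d\beta_e=0$, so $\beta=0$. The quadratic terms give
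$$
\bigl([e,a]\,\p_e^a+[e,b]\,\p^b_e\bigr)\psi=-[a,b]\,\d\rho_e.
$$
The operators on the left span $\mathfrak{sl}_2$, which therefore maps cocycles to coboundaries. By complete reducibility $\psi$ is a coboundary plus an invariant cocycle. The latter is a multiple of $[a,b]^m$ with odd $m\ge3$.

The functions $v_1=[a_2,a_3]$, $v_2=[a_3,a_1]$, $v_3=[a_1,a_2]$ are independent, and the cocycle condition for $[a,b]^m$ is
$$
\sum_{\rm cyclic}\bigl(v_1^m(v_2-v_3)+v_1(v_2-v_3)^m\bigr)=0.
$$
For $m\ge5$ the coefficient of $v_1^{m-2}v_2^2v_3$ is $\binom m2\ne0$.
\end{proof}

The cocycle $[a,b]^3$ is the square, with respect to the area form, of the Gelfand-Fuks cocycle $F\mapsto d^3F$ used in \cite{KM1}. It is tangent to the Moyal bracket $[a,b]\,\Sigma(r[a,b]^2)$, where
$$
\Sigma(v)=\frac{\sinh\sqrt v}{\sqrt v}=1+\frac v6+\dots
$$
The Jacobi identity for this bracket is $\sum_{\rm cyclic}\sinh v_1\sinh(v_2-v_3)=0$.

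\begin{theorem}\label{fam}
Every non-zero bracket family has the form
\begin{equation}\label{nf}
c=\bigl(\ell(\l;a-b)+q(\l)[a,b]\bigr)\,G,\qquad G=\exp(\d\gamma)\,\Sigma\bigl(r(\l)[a,b]^2\bigr),
\end{equation}
where $\gamma$ is a formal series in $\l\ot a$, the form $\ell$ is cubic in $\l$, the forms $q,r$ are binary quartics, and $r=0$ unless $\ell=0$.
\end{theorem}

\begin{proof}
Define $\ell$ and $q$ by $c_1=\ell(a-b)$, $c_2=q[a,b]$. This is possible for $c_2$, because (\ref{der}) at $e=0$ shows that $c(0,a)$ is linear. The lowest part of a non-zero bracket is a polynomial bracket, so $(\ell,q)\ne0$ by Proposition \ref{poly}.

Let us first work over $\Bbbk=\C(\l_0,\l_1)$. If $c$ agrees with a bracket of the form (\ref{nf}) in degrees less than $j$, where $j\ge3$, then their difference in degree $j$ is a cocycle of the lowest part. By Proposition \ref{coh} it can be absorbed into $\gamma$ and, for $\ell=0$ and $j=6$, into $r$. By induction we get (\ref{nf}) with $\gamma=O(a^2)$, where $r$ and the coefficients of $\gamma$ are rational in $\l$. We have to show that they have no poles.

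If $\ell$ and $q$ vanish at some $\l^*\ne0$, then $c(\l^*)$ is a bracket without terms of degree $\le2$, so it is zero by Proposition \ref{poly}. Then we divide $c$ by the linear form vanishing at $\l^*$. After finitely many such steps we get $\tilde c=\tilde c^{\,0}G$, where $\tilde c$ has polynomial coefficients and $\tilde c^{\,0}=\tilde\ell(a-b)+\tilde q\,[a,b]$ is non-zero at every $\l^*\ne0$.

Let $O$ be the local ring of $\C^2$ at $\l^*\ne0$. The ring $O[[a,b]]$ is regular local, hence factorial. The image of $\tilde c^{\,0}$ in $\C[[a,b]]$ either has a linear term or is a quadratic form of rank 4, so it is irreducible. Thus $\tilde c^{\,0}$ is prime in $O[[a,b]]$. The ring $\Bbbk[[a,b]]$ is the completion of the localization of $O[[a,b]]$ at the prime ideal $(a,b)$. By faithful flatness $\tilde c^{\,0}$ divides $\tilde c$ in this localization, and by primality it does so in $O[[a,b]]$. Therefore the coefficients of $G$ are regular on $\C^2\setminus0$, and so are polynomials.

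The degrees of $c_j$ imply that the part of $G$ of degree $j$ in $(a,b)$ has degree $j$ in $\l$. The same holds for $\log G=\d\gamma+\frac16r[a,b]^2+\dots$ Setting $b=a$ and using (\ref{diag}) we see that $\gamma$ is a series in $\l\ot a$. It follows that $r$ is a binary quartic.
\end{proof}

\section{Nonlocal symmetries}\label{S6}

Let us relate our definition to the symmetry approach, in the symbolic form of \cite{MN}. Fix a homogeneous polynomial $h$ not divisible by $P$, and allow the inverse of the corresponding operator, for instance $\p_x^{-1}$. Consider an expression $S(u)=\sum_{k\ge1}\frac1{k!}S_k(u,\dots,u)$, where the symmetric symbol $S_k$ is a formal series divided by a product of factors $h(p_I)$.

We call $S$ a {\it nonlocal symmetry\/} if $S(u)$ satisfies the linearized equation for every $k$-wave solution $u$ with generic leading terms in $\Cc^k$. Any expression satisfying the linearized equation by virtue of (\ref{E}) has this property. The symmetry is {\it non-trivial\/} if $f=S_1$ is not congruent modulo $L$ to a linear form; linear forms correspond to translations. The `if' part of the following theorem is an adaptation of the argument of \cite{ZS}.

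\begin{theorem}\label{sym}
Equation (\ref{E}) is integrable if and only if it has a non-trivial nonlocal symmetry. An integrable equation with $L=P$, $V^-=0$ has a hierarchy of nonlocal symmetries with $h=p_x$ and
$$
f=p_x(p_t/p_x)^j,\qquad f=p_y(p_t/p_x)^j,\qquad j\ge0.
$$
\end{theorem}

\begin{proof}
On a generic $k$-wave solution the linearized equation has a unique solution with the linear terms $\sum f(p_i)w_i$ and without a free term, namely $\sum f(p_i)\,w_i\,\p u/\p w_i$. So $S$ is a symmetry iff for all $k$
\begin{equation}\label{S}
\sum_{i=1}^kf(p_i)\,\vp_{[k]}=\sum S_m(p_{I_1},\dots,p_{I_m})\,\vp_{I_1}\cdots\vp_{I_m},
\end{equation}
with summation over all partitions of $[k]$, including $m=1$.

Let $S$ be a non-trivial symmetry and $k\ge3$. Multiply (\ref{S}) by $s_{[k]}$ and clear the other denominators. By Proposition \ref{Xk} the resulting identity holds for all tuples of wave vectors. For a generic resonant tuple it gives
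\begin{equation}\label{ZS}
\Bigl(\sum f(p_i)-f(p_{[k]})\Bigr)A_k=0.
\end{equation}
Reduce the numerator of $f$ modulo $L$ so that its lowest part is not divisible by $P$. The lowest part $\bar f$ of $f$ is then a non-zero homogeneous rational function on $\Cc$. If it is linear, subtract it from $f$ and reduce again. This does not affect (\ref{ZS}), so we can assume that $\bar f$ is not linear.

Suppose that $\sum\bar f(p_i)=\bar f(p_{[k]})$ on $X_k$. For $p\in\Cc$ let $l_p$ be the affine line of linear forms on $\C^4$ that restrict to $d\bar f$ on $T_p\Cc$. Its direction is $d_pP$. By the Lagrange multiplier rule, at a generic point of $X_k$ the lines $l_{p_i}$ have a common point. The projection $X_k\to\Cc^2$ is dominant, so $l_{p_1}$ meets $l_{p_2}$ for a generic pair. Fix such a pair. A generic line $l_p$ meets both lines and is not parallel to their plane, so it passes through their common point. Hence $\bar f$ is a linear form plus a constant, and the constant is zero by the assumed identity. This is a contradiction.

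So the first factor in (\ref{ZS}) is generically non-zero, and by Proposition \ref{Xk} the equation is integrable.

Conversely, a linearizable equation has the symmetry with $f=1$ coming from the scaling of the linear equation. By Theorems \ref{uniq} and \ref{chiral} it remains to prove the second claim. The listed functions are $f(\l\ot a)=(\l_1/\l_0)^j\l_0a_x$ and $(\l_1/\l_0)^j\l_0a_y$. They are additive on $X^+$, so (\ref{ZS}) holds on $X_k$ for all $k\ge2$.

Suppose that $S_m$, $m<k$, satisfy (\ref{S}), and define $S_k$ on $\Cc^k$ by (\ref{S}). The divisors $\{s_I=0\}=X_{|I|}\times\Cc^{k-|I|}$, $2\le|I|\le k$, are reduced and have no common components, and no $h(p_J)$ vanishes on a component. By the factorization rule and identity (\ref{S}) for the shorter tuple $[k]/I$, on such a divisor
$$
s_IS_k=\Bigl(\sum_{i\in I}f(p_i)-f(p_I)\Bigr)A_I\,\vp_{[k]/I}=0.
$$
Since $\Cc^k$ is normal, $S_k$ becomes regular after multiplication by a product of factors $h(p_J)$. It thus extends to a symmetric symbol of the required form.
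\end{proof}

\section{The classification and Pleba\'{n}ski II}\label{S7}

\begin{theorem}\label{main}
An integrable equation (\ref{E}) is equivalent either to a linear equation or, possibly after the reflection $t\leftrightarrow y$, to an equation with $L=P$, $V^-=0$ and
\begin{alignat*}{2}
{\rm(I)}\quad &V^+=[a,b]\,\bigl(\ell(\l;a-b)+q(\l)[a,b]\bigr), &\qquad&(\ell,q)\ne0,\quad\text{or}\\
{\rm(II)}\quad &V^+=q(\l)\,[a,b]^2\,\Sigma\bigl(r(\l)[a,b]^2\bigr), &&q\ne0,\ r\ne0.
\end{alignat*}
Here $\ell$ is a linear form whose two coefficients are binary cubics, and $q,r$ are binary quartics. Each of these vertices belongs to an integrable non-linearizable equation. Two such equations are equivalent iff their vertices differ by a constant factor.
\end{theorem}

\begin{proof}
By (\ref{gauge}), the equivalences preserving $L=P$ multiply $V^+$ by the series $g(0)\exp(\d\gamma)$, where $g=g(0)\exp\gamma$ is arbitrary. So the list follows from Theorems \ref{uniq}, \ref{chiral}, \ref{fam} and Proposition \ref{jac}. Existence is Theorem \ref{exist}. Proportional vertices give equivalent equations by Theorem \ref{uniq} and a scaling of $u$.

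Conversely, $\d\gamma$ has no terms of degree less than 2, so $(\ell,q)$ is an invariant up to a common factor. The operator $\Omega=\p_{a_x}\p_{b_y}-\p_{a_y}\p_{b_x}$ annihilates $\d\gamma$, and $\Omega F(v)=(vF)''$ for a function of $v=[a,b]$. Hence for $\ell=0$ the series
\begin{equation}\label{inv}
\Omega\log\frac{V^+}{q\,[a,b]^2}=\bigl(v\log\Sigma(rv^2)\bigr)''=r\,v+\dots
\end{equation}
is an invariant, and so is $r$.
\end{proof}

Thus for each orientation the moduli space is the union of $\mathbb P^{12}=\{[\ell:q]\}$ and $\mathbb P^4\times\C^5=\{([q],r)\}$, glued along $\mathbb P^4=\{\ell=r=0\}$. We check in the Appendix that this $\mathbb P^4$ consists of the five heavenly equations of \cite{DF}, expanded at quadratic solutions and written in arbitrary linear coordinates adapted to $P$. For them $N_k$ is homogeneous of degree $2k$. A {\it dispersive deformation\/} of such an equation is obtained by adding terms of higher degree to $L$ and to the symbols $N_k$.

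\begin{theorem}\label{cor}
1) The equivalence classes of integrable dispersive deformations of a heavenly equation are in bijection with the binary quartics $r$.

2) An equation of finite order is never of type {\rm(II)}. An integrable equation (\ref{E}) of finite order that contains only second and higher derivatives of $u$ is equivalent to a linear or a heavenly equation.

3) The linear conformal group $CO(4)$ acts on the classes of integrable non-linearizable equations. The orbit of the Pleba\'{n}ski equation (\ref{PbII}) is a curve, and all other orbits have larger dimension.
\end{theorem}

\begin{proof}
1) A deformation has $\ell=0$ and the same $q$, so its class is determined by $r$. Given $r$, apply the construction of Theorem \ref{exist}, taking for the lowest part of $N_2$ that of the heavenly equation. By induction $T_k$ has no terms of degree less than $2k$, and its part of degree $2k$ is that of the heavenly equation. The latter is integrable, so $N_k$ can be chosen with the prescribed part of degree $2k$.

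2) If $L$ and $N_2$ are polynomials, then after division by $L/P$ the vertex is rational, and so is the invariant (\ref{inv}). But for $r(\l)\ne0$ this invariant has infinitely many poles in $v$. If only second and higher derivatives occur, then $N_2$ starts in degree at least 4, so $\ell=0$.

3) The identity component of $CO(4)$ is the image of $GL_2\times GL_2$. If $\ell\ne0$, then already the orbit of $[\ell]\in\mathbb P(S^3\C^2\ot\C^2)$ has dimension at least 2. If $\ell=0$, the orbit of $[q]$ has dimension at least 1, with equality only for a fourth power. Dilations fix $[q]$ and rescale $r$, so a 1-dimensional orbit has $r=0$. Equation (\ref{PbII}) has $N_2=-\oo_0^2$, that is, $q=-\l_0^4$.
\end{proof}

\medskip
\noindent{\bf Remark on the four copies of $\op{SDiff}(2)$.}
The degrees in a bracket family are exactly those for which it defines a Lie bracket on sections of $\Oo(-2)$ over the flat twistor space $\Oo(1)\oplus\Oo(1)\to\mathbb P^1$, with $a,b$ differentiating along the fibers. For $c=q[a,b]$ multiplication by $q$ embeds this sheaf as an ideal in the Poisson algebra $\Oo(2)$. The quotient consists of four copies of $\Pp$, placed at the roots of $q$. For $q=-\l_0^4$ it is $\Pp\ot\C[\l_0]/(\l_0^4)$, the graded algebra from which (\ref{PbII}) was derived in \cite{KM1}. The other configurations of roots match the symmetry algebras and Petrov types of \cite{KM2}. This interpretation was not used in the proofs.

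\appendix

\section{Heavenly equations and higher dimensions}\label{SA}

We show that every quartic $q\ne0$ is realized by a heavenly equation. Integrability will follow from Theorem \ref{sym} and the standard recursion operators.

Let $\{\,,\}$ be a Lie bracket of functions on $\C^4$ with constant coefficients and symbol $\Lambda$. The equation
\begin{equation}\label{Lam}
u_{ty}-u_{xz}+\{u_x,u_y\}=0
\end{equation}
has $N_2=-\oo_0\Lambda$. On its solutions the operators $D_1=\p_t+\{u_x,\cdot\}$ and $D_2=\p_z+\{u_y,\cdot\}$ commute, and the linearization is
$$
\p_yD_1-\p_xD_2=D_1\p_y-D_2\p_x.
$$
Put $S=\p_x^{-1}D_1u_t$. Since $u_t$ is a symmetry, $S_y=D_2u_t$, and so $D_1S_y-D_2S_x=0$. Thus $S$ is a non-trivial symmetry, with $f=p_t^2/p_x$. The following constant Poisson structures give, after a linear change of coordinates and addition of a quadratic form to $u$, four of the equations of \cite{DF}:
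$$
\begin{array}{lll}
\text{bivector} & -q & \text{equation}\\ \hline
\p_x\we\p_y & \l_0^4 & \text{Pleba\'{n}ski II}\\
\p_x\we\p_z & \l_0^3\l_1 & \text{modified heavenly}\\
\p_t\we\p_z & \l_0^2\l_1^2 & \text{Pleba\'{n}ski I}\\
(\p_t+\p_x)\we\p_z\quad & \l_0^2\l_1(\l_0+\l_1)\quad & \text{Husain}
\end{array}
$$
Up to $GL_2$ these are all non-zero quartics with a multiple root. For $\Lambda=\sinh(\hbar\oo_0)/\hbar$ equation (\ref{Lam}) is Strachan's deformation of (\ref{PbII}), and it has $r=\hbar^2\l_0^4$.

For simple roots we use a constant Nijenhuis operator, cf.\ \cite{PS}. Let $K(p',p'')=(p'',Bp'+Cp'')$, where $B,C$ are $2\times2$ matrices, and let $d_K$ be the operator on differential forms with the symbol $Kp\,\we\,$. Consider the equation
\begin{equation}\label{gen}
\theta\we\theta=0,\qquad \theta=dt\we dz+dd_Ku.
\end{equation}
After division by $-2\,dx\we dy\we dt\we dz$ it has $L=P$, and $N_2$ is the coefficient of $p_1\we Kp_1\we p_2\we Kp_2$. For $p=(a,\nu a)$ we have $Kp-\nu p=(0,(B+\nu C-\nu^2)a)$, whence
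$$
q(1,\nu)=-\det(\nu^2-\nu C-B)=-\det(\nu-K).
$$
The roots $\nu_i$ can be arbitrary. If they are distinct, then in the eigencoordinates of $K$ we have $\theta=\sum_{i<j}(\nu_j-\nu_i)\,v_{ij}\,dx^i\we dx^j$, where $v-u$ is a quadratic form. So (\ref{gen}) is the general heavenly equation.

The linearization of (\ref{gen}) is $\theta\we dd_K\sigma=0$. On a solution the kernel of the closed form $\theta$ is spanned by commuting fields $Y_1\equiv\p_x$, $Y_2\equiv\p_y\pmod{\p_t,\p_z}$, and $Y_1$ is inverted by a geometric series in $\p_x^{-1}$. The form $\alpha=d_Ku_t$ satisfies $d\alpha(Y_1,Y_2)=0$. Hence $S=Y_1^{-1}\alpha(Y_1)$ also satisfies $Y_2S=\alpha(Y_2)$, that is, $\theta\we(dS-\alpha)=0$. Applying $d_K$ and using $d_K\theta=d_K\alpha=0$ we see that $S$ is a symmetry, again with $f=p_t^2/p_x$.

\medskip

Finally, the definitions of Section \ref{S1} make sense for a non-degenerate quadratic form $P$ in any number $d$ of variables.

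\begin{theorem}
For $d\ge5$ every integrable equation (\ref{E}) is equivalent to a linear one.
\end{theorem}

\begin{proof}
Now $\dim X_k=(d-1)k-1$, and the collinear locus has dimension $d-2+k$. So the proof of Proposition \ref{Xk} shows that $X_k$ is normal and irreducible for all $k\ge2$, and Theorem \ref{uniq} remains valid. Suppose that the vertex is non-zero, with lowest part $N^0$, and take a generic $(\bar Q,\bar p_3)\in X_2$. The null vectors orthogonal to $\bar Q$ form an irreducible quadric spanning $\bar Q^\perp$. A generic such vector $\bar p_1$ is not orthogonal to $\bar p_3$ and satisfies $N^0(\bar p_1,\bar Q-\bar p_1)\ne0$. Step 1 of the proof of Theorem \ref{chiral} then gives $N^0(\bar Q,\bar p_3)=0$, a contradiction.
\end{proof}

\end{document}
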